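\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{The Capacity of Multi-Rack Storage Networks with Local Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regenerating codes reduce repair traffic but contact a large part of the network, while locally repairable codes contact few nodes but lose this ability after a few failures. We determine the best rate of a code that has to do both. Suppose that any $fM$ of $M$ racks may fail, and that every lost block must be rebuilt exactly from $o(M)$ racks with cross-rack traffic at most $\gamma$ times its size. The capacity, over all linear and nonlinear codes, is $(1-f)(1-1/\gamma)$ for $\gamma\ge2$ and $(1-f)\gamma/4$ for $\gamma\le2$. Local repair therefore costs exactly twice the traffic given by the cut-set tradeoff. Explicit codes approach the capacity with $O(\log M)$ helper racks per block, which is the optimal order, and a second family approaches it when a whole rack is rebuilt from $o(M)$ racks. With $\tau$ helper racks, $\log M\le\tau\le M^{1/5}$, the gap to capacity is $\Theta(\sqrt{(\log M)/\tau})$. We also obtain the capacity under partial rack failures, and the limiting rate of array codes with large availability and bounded repair bandwidth.
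\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{data} centre spreads its encoded data over many racks, and the links between racks are much more expensive than those inside them. A storage code for such a network is judged by its rate, by the failures it survives, by the traffic that crosses racks during a repair, and by the number of racks that the repair involves.

The familiar code families each give up one of these. For instance, take $M$ racks and rate $0.7$, and suppose that a tenth of the racks are down. A Reed--Solomon code, decoded in the usual way, rebuilds a block by downloading $0.7M$ blocks. A minimum storage regenerating (MSR) code \cite{Dimakis,YeBarg} downloads only about $4.5$ blocks, but it collects them from all $0.9M$ surviving racks. A locally repairable code such as the one in \cite{Azure} reads a small group of nodes, but a second failure in that group destroys the local repair.

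Tebbi, Chan and Sung \cite{TCS} proposed a model that brings these requirements together. Each of the $M$ racks has $N$ nodes and a processing unit, so that a helper rack can send a function of its content. Up to $\delta_1$ failures are repaired inside a rack, and up to $\delta_2$ failures are repaired with the help of a few other racks. Their codes are given by three parity check matrices. Two of them, $\bH$ and $\bK$, act inside the racks, and the third, $\mathbf G$, selects the helper racks. They bound the pair $(\bH,\bK)$ by linear programming and treat the design of $\mathbf G$ as a separate problem. This leaves open what rate the network as a whole can reach, and whether anything is lost by the separation.

In this paper we answer both questions for networks with many racks. Let up to $fM$ racks be damaged at the same time, and let each lost block be rebuilt from at most $\tau$ racks with traffic at most $\gamma$ blocks. We show that for $\log M\ll\tau\ll M$ the optimal rate tends to
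\begin{equation}\label{eq:cap}
R_\infty=\frac{N-\delta_2}{N}+\frac{\delta_2-\delta_1}{N}\,(1-f)\,\phi(\gamma),
\qquad
\phi(\gamma)=\begin{cases}\gamma/4,&0<\gamma\le2,\\ 1-1/\gamma,&\gamma\ge2.\end{cases}
\end{equation}
In the instance above, traffic arbitrarily close to $4.5$ blocks can be obtained from $O(\log M)$ racks, whichever tenth of the racks is down. No code with $o(M)$ helpers has asymptotically less traffic. The special case $N=1$ is the usual model of exact-repair array codes.

\subsection{Related Work}

Regenerating codes and the cut-set bound are due to Dimakis et al.\ \cite{Dimakis}. Ye and Barg \cite{YeBarg} give explicit MDS array codes that meet this bound at every rate. An MDS code of dimension $k$ cannot repair from fewer than $k$ nodes, so the number of helpers is linear in the length. The determinant codes of \cite{Determinant} trade storage for bandwidth, and at positive rate they also need linearly many helpers. Our codes are nearly MDS and have the traffic of an MSR code, with logarithmically many helpers per block.

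Rack-aware and clustered regenerating codes are studied in \cite{Prakash,Hou,ChenBarg}. These works account for computation inside the racks and minimise cross-rack traffic subject to cut-set bounds. Their high-rate codes again contact a constant fraction of the racks. Our upper bound shows that the cut-set tradeoff is not the right limit once this fraction tends to zero.

Codes with locality \cite{Gopalan} and availability \cite{Rawat} provide one or several small repair groups. Tamo, Barg and Frolov \cite{TBF} bound the rate in terms of the number and size of the groups by exposing the symbols in random order, a device that we also use. Their bound does not involve the traffic. Tradeoffs between rate and traffic with a chosen set of helpers are considered by Hollmann \cite{Hollmann} and, in the presence of unavailable nodes, by Ahmad and Wang \cite{AhmadWang}. We determine such a tradeoff, for exact repair, when a constant fraction of the network may be unavailable.

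Locally correctable codes tolerate a constant fraction of failures. At constant rate they need $\Omega(\log M)$ queries, by the argument of Katz and Trevisan \cite{KT}. The codes of Kopparty, Meir, Ron-Zewi and Saraf \cite{KMRS} approach the Singleton bound with $\exp(O(\sqrt{\log M\log\log M}))$ queries, each of which returns a whole symbol. Our codes have logarithmic locality and constant traffic. They rely on large racks that can compute, so they do not improve the query complexity of scalar codes.

Our construction has three known ingredients. The first is the diagonal code of \cite{YeBarg}. The second is a low-rank matrix supported on nearly antipodal pairs. It comes from the polynomial method of Frankl and Wilson \cite{FW}, in the form used by Haviv \cite{Haviv} and by Golovnev and Haviv \cite{GH} to bound the minrank of generalized Kneser graphs. The third is multiplication by low-degree polynomials to keep interference in a small space, as in private information retrieval from coded storage \cite{Freij}. The upper bound uses Han's inequality \cite{Han}, and it conditions on several alternative decoding sets, as do the converse proofs in \cite{SunJafar}. The new steps are the way in which these ingredients share a single interference space, and the inequality \eqref{eq:ramp} relating traffic to the amount of a block revealed by partial repair groups.

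\subsection{Contributions and Organisation}

The main results are the following.
\begin{itemize}
\item \emph{Codes with optimal traffic and few helpers.} For every rate $R$, one explicit code repairs each block from $O(\eps^{-2}\log M)$ racks with traffic $(1-f)/(1-f-R-\eps)$, for all failure fractions $f<1-R-\eps$ at once (Theorem~\ref{thm:block}). A second code rebuilds an entire rack with the same traffic from $o(M)$ racks (Theorem~\ref{thm:rack}).
\item \emph{A matching bound for arbitrary codes.} We prove an entropy bound that assumes neither linearity nor the MDS property (Theorem~\ref{thm:upper}). It yields the capacity \eqref{eq:cap} and the order of the gap to capacity (Theorem~\ref{thm:cap}). It also yields the limiting rate of array codes with large availability (Corollary~\ref{cor:av}).
\end{itemize}

Section~\ref{sec:design} defines the model, describes the codes and their repair, and computes their rate. Section~\ref{sec:bounds} gives the upper bound and derives the capacity. Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

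\section{Multi-Rack Storage Code -- Design Framework}\label{sec:design}

In this section we define multi-rack codes and reduce their design to the case of one node per rack. We then describe the inter-rack repair and determine the resulting rate and traffic. We write $[n]=\{1,\dots,n\}$.

Each node stores $B$ \emph{blocks}, and a block is an element of a finite alphabet $\Sigma$ with $|\Sigma|\ge2$. A code is a nonempty set $\cC\subseteq(\Sigma^B)^{M\times N}$, and its rate is $\log|\cC|/(MNB\log|\Sigma|)$. Fix integers $0\le\delta_1<\delta_2\le N$ and a number $0<f<1$. A rack is \emph{damaged} if more than $\delta_1$ of its nodes have failed. A failure pattern is \emph{admissible} if at most $fM$ racks are damaged and no rack has more than $\delta_2$ failed nodes.

\begin{definition}[Multi-rack storage code]\label{def:code}
We call $\cC$ a $(\delta_1,\delta_2,f,\tau,\gamma)$ code if the following hold.
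\begin{enumerate}
\item (Intra-rack repair) Any $\delta_1$ nodes of a rack are determined by the other nodes of that rack.
\item (Inter-rack repair) For every admissible pattern and every lost block in a damaged rack, there are at most $\tau$ other racks $\rho$, each sending a function $Y_\rho\in\mathcal Y_\rho$ of its surviving nodes, such that these messages and the surviving nodes of the damaged rack determine the block. The \emph{traffic} $\sum_\rho\log|\mathcal Y_\rho|/\log|\Sigma|$ is at most $\gamma$.
\end{enumerate}
The helpers and the functions may depend on the pattern and on the block. A code with $N=1$, $\delta_1=0$ and $\delta_2=1$ is called a \emph{rack-level code}.
\end{definition}

With $N,\delta_1,\delta_2,f,\gamma$ fixed, let $R^*(M,\tau)$ be the supremum of the rates of these codes over all $B$ and $\Sigma$. Let $R_1^*(M,\tau)$ be the supremum with $B=1$, in which case a whole node is rebuilt from one set of helpers. A code is \emph{linear} if $\Sigma$ is a vector space over a finite field $\FF$ and $\cC$ is a subspace.

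\subsection{Intra-Rack Repair}

We use the matrices $\bH$ and $\bK$ as in \cite{TCS}, and replace the code defined by $\mathbf G$ with an array code.

\begin{lemma}\label{lem:lift}
Let $\cC_0$ be a linear rack-level code of rate $R_0$ with parameters $f,\tau,\gamma$, over a field with at least $N$ elements. Then there is a $(\delta_1,\delta_2,f,\tau,\gamma)$ code with the same $B$ and rate
$(N-\delta_2+(\delta_2-\delta_1)R_0)/N$.
\end{lemma}

\begin{proof}
Take a $\delta_2\times N$ Vandermonde matrix with distinct evaluation points. Let $\bH$ consist of its first $\delta_1$ rows and $\bK$ of the others. Write $X_m$ for the column of the $N$ node contents of rack $m$. Require that $\bH X_m=0$ for all $m$, and that $(\mathbf kX_m)_{m\in[M]}\in\cC_0$ for each row $\mathbf k$ of $\bK$. The rate is as stated because the $\delta_2$ rows are independent. Intra-rack repair holds because any $\delta_1$ columns of $\bH$ are independent.

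Now let node $j$ be one of at most $\delta_2$ failed nodes of rack $m$. There are vectors $\mathbf h$ and $\mathbf k$ in the row spaces of $\bH$ and $\bK$ such that $\mathbf h+\mathbf k$ equals $1$ at $j$ and $0$ at the other failed nodes. A block of node $j$ is therefore determined by the surviving nodes and the corresponding block of $\mathbf kX_m$. The word $(\mathbf kX_\rho)_\rho$ lies in $\cC_0$, and every undamaged rack can compute its entry. Apply the repair of $\cC_0$, treating the damaged racks as failed.
\end{proof}

\subsection{Inter-Rack Repair}

It remains to construct rack-level codes. We store many short MSR stripes on different sets of racks. The racks of a given stripe may all be down, so we add a small number of checks. These express a lost block through other stripes, all of which lie almost entirely on one new set of racks. The coefficients of the checks come from the next lemma.

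\begin{lemma}\label{lem:matrix}
Let $1\le w\le m$. There are integers $c_0=1,c_1,\dots,c_m$, with $c_d=0$ for $1\le d\le m-w$, such that the matrix
$(c_{\mathrm{dist}(y,z)})_{y,z\in\{0,1\}^m}$
has rank at most $2^{m+1}e^{-w^2/(2m)}$ over every field. Here $\mathrm{dist}$ is the Hamming distance.
\end{lemma}

\begin{proof}
Put $D=\lfloor(m-w)/2\rfloor$. Let $c_d=0$ for odd $d$, and for even $d$ let
\[
c_d=\prod_{i=1}^D\Bigl(1-\frac d{2i}\Bigr)=(-1)^D\binom{d/2-1}{D}.
\]
These are integers, $c_0=1$, and $c_d=0$ for $1\le d\le2D+1$, where $2D+1\ge m-w$. For fixed $y$, the distance is an affine function of $z$. Each row is thus a multilinear polynomial in $z$ of degree at most $D$, multiplied by the indicator of one of the two parity classes. By Hoeffding's inequality the rational rank is at most $2\sum_{i\le D}\binom mi\le2^{m+1}e^{-w^2/(2m)}$. Reducing an integer matrix modulo a prime does not increase its rank.
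\end{proof}

\begin{example}
For $m=6$ and $w=3$ the nonzero coefficients are $c_0=1$, $c_4=-1$ and $c_6=-2$. Each of the $64$ rows expresses one coordinate through coordinates at distance at most two from its antipode, yet the rank is at most $14$.
\end{example}

Let $r,k,w$ be positive integers with $k+w<r$, and let $n\ge2$ be even. The racks will be divided into $r$ \emph{zones}.

\begin{definition}[Layout]\label{def:layout}
A layout consists of a finite set $E$, subsets $E_1,\dots,E_r\subseteq E$ of equal size, and, for all distinct $l,s\in[r]$, a position $e(l,s)\in E_s$ that lies in no $E_{s'}$ with $s'\notin\{l,s\}$. The stripes are indexed by $u\in\cU=[n]^E$. The racks of zone $l$ are the pairs $(l,v)$ with $v\in[n]^{E_l}$. Stripe $u$ has $r$ \emph{shares} $x_{u,1},\dots,x_{u,r}$, and $x_{u,l}$ is stored in the rack $\rho_l(u)=(l,u|_{E_l})$.
\end{definition}

We use two layouts.
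\begin{itemize}
\item The \emph{product layout} has $E=[r]$, $E_l=\{l\}$ and $e(l,s)=s$. It uses $rn$ racks.
\item In the \emph{edge layout}, $E$ is the set of $2$-subsets of $[r]$, $E_l$ consists of those containing $l$, and $e(l,s)=\{l,s\}$. It uses $rn^{r-1}$ racks.
\end{itemize}

Put $L=r^2$, and choose distinct elements $\lambda_{l,i}\in\FF$ for $l\in[r]$ and $i\in[L]$. A share is a vector over $\FF$ whose coordinates, called \emph{layers}, are indexed by $a\in[L]^r$. The \emph{stripe checks} are those of \cite{YeBarg}:
\begin{equation}\label{eq:stripe}
\sum_{l=1}^r\lambda_{l,a_l}^{\,j}\,x_{u,l}(a)=0\qquad(u\in\cU,\ a\in[L]^r,\ 0\le j<r-k).
\end{equation}

Split the edges of the complete graph on $[n]$ into $n-1$ perfect matchings, viewed as involutions $\pi_1,\dots,\pi_{n-1}$. For each $i\in[n]$, the values $\pi_g(i)$ run once through $[n]\setminus\{i\}$. Given $l\in[r]$, $g\in[n-1]$ and $y\in\{0,1\}^{[r]\setminus\{l\}}$, let $u^{l,g,y}$ be obtained from $u$ by applying $\pi_g$ at the positions $e(l,s)$ with $y_s=1$. These positions are distinct by Definition~\ref{def:layout}. With the coefficients of Lemma~\ref{lem:matrix} for $m=r-1$, and with $|y|$ the Hamming weight, the \emph{relay checks} are
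\begin{equation}\label{eq:relay}
\sum_{y}c_{|y|}\,x_{u^{l,g,y},\,l}=0\qquad(u\in\cU,\ l\in[r],\ g\in[n-1]).
\end{equation}
The code consists of all solutions of \eqref{eq:stripe} and \eqref{eq:relay}. Each value of $g$ gives a way to repair a share.

\begin{theorem}[Inter-rack repair]\label{thm:repair}
Fix $u$, $l$ and $g$. For $s\ne l$ let $h_s=\rho_s(u^{l,g,\mathbf 1})$, and let $J$ be the set of zones $s\neq l$ for which rack $h_s$ has not failed. If $|J|>k+w$, then $x_{u,l}$ can be computed from linear messages sent by the racks $h_s$, $s\in J$, whose total size is at most
\[
\Bigl(1+\frac1r\Bigr)\frac{|J|}{|J|-k-w}
\]
times the size of a share.
\end{theorem}

The proof of Theorem~\ref{thm:repair} is given in Appendix~\ref{app:repair}.

\begin{remark}
Equation \eqref{eq:relay} involves exponentially many stripes, but each processing unit combines its contributions to all of them into one message. The traffic is that of a single MSR stripe of dimension about $k+w$. In the product layout, every relay check involves shares of one rack only, so it is an intra-rack parity check.
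\end{remark}

\subsection{Code Rate}

\begin{lemma}\label{lem:rate}
On the racks of the layout, the code has rate at least $k/r-2ne^{-w^2/(2r)}$.
\end{lemma}

\begin{proof}
There are $r|\cU|L^r$ stored symbols and $(r-k)|\cU|L^r$ stripe checks. For fixed $l$ and $g$, the sets $\{u^{l,g,y}\}_y$ partition $\cU$ into cubes of size $2^{r-1}$. On each cube and in each layer, the relay checks form the matrix of Lemma~\ref{lem:matrix}. All relay checks together therefore have rank at most $r(n-1)\cdot2e^{-w^2/(2r)}|\cU|L^r$.
\end{proof}

Thus $n$ may be exponential in $w^2/r$ at almost no cost in rate. The product layout, with one share as a block, gives the following codes.

\begin{theorem}[Repair of a block]\label{thm:block}
Let $R,\eps>0$ with $R+\eps<1$, and let $r,M$ be positive integers with $r\ge16\eps^{-2}\ln M$ and $M\ge6r^2$. Over every finite field with at least $r^3$ elements there is a linear rack-level code of rate at least $R$ with the following property. For every $f<1-R-\eps$, if at most $fM$ racks fail, then each lost block is rebuilt from fewer than $r$ racks with traffic at most
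\begin{equation}\label{eq:traffic}
\frac{1-f}{1-f-R-\eps}.
\end{equation}
Each rack stores at most $(Mr)^r$ field elements.
\end{theorem}

The proof of Theorem~\ref{thm:block} is given in Appendix~\ref{app:block}.

In the product layout, different blocks of a rack use different helpers. In the edge layout, all the helpers of a rack lie in one small set.

\begin{theorem}[Repair of a whole rack]\label{thm:rack}
Fix $R,\eps>0$ with $R+\eps<1$. For all sufficiently large $M$, and over every finite field that is large enough in terms of $M$, there is a linear rack-level code with $B=1$ and rate at least $R$ with the following property. For every $f<1-R-\eps$, if at most $fM$ racks fail, then each failed rack is rebuilt from at most $M\exp(-\eps\sqrt{\ln M}/15)$ racks with traffic at most \eqref{eq:traffic}.
\end{theorem}

The proof of Theorem~\ref{thm:rack} is given in Appendix~\ref{app:rack}.

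\section{Bounds}\label{sec:bounds}

In this section we bound the rate of an arbitrary code, and then compare the bound with the constructions. Entropies are measured in units of $\log|\Sigma|$.

\subsection{Entropy Bound}

A code that tolerates $fM$ failures with $\tau=o(M)$ gives every block many disjoint repair groups. If a part of each group revealed new information about the block, then a random subset of the racks would collect this information from many groups, and the rate would be small. The messages must therefore hide the block until a large part of the group is present, and the hiding costs traffic. The next lemma makes this precise. Put
\[
\kappa=\frac1{16}\min\Bigl\{\frac\gamma4,\frac1\gamma\Bigr\}.
\]

\begin{lemma}\label{lem:profile}
Let $U$ and $(X_\rho)_\rho$ be finitely many finite random variables, with $H(U)\le1$. Suppose that there are $t$ pairwise disjoint sets of at most $\tau$ indices, and that for each such set $Z$ there are functions $Y_\rho$ of $X_\rho$, $\rho\in Z$, which determine $U$ and satisfy $\sum_{\rho\in Z}H(Y_\rho)\le\gamma$. Let $h(p)$ be the average of $H(U\mid X_P)$ over a random set $P$ that contains each index independently with probability $p$. If $Q\le\tau$ is a positive integer, $0\le\theta\le1/2$ and $t\ge8Q^4e^{\tau\theta^2}$, then
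\[
\int_0^1h(p)\,dp\le\phi(\gamma)-\kappa\theta+\frac4Q.
\]
\end{lemma}

The proof of Lemma~\ref{lem:profile} is given in Appendix~\ref{app:profile}.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $Q\le\tau$ and $t$ be positive integers and let $0\le\theta\le1/2$, with $t\ge8Q^4e^{\tau\theta^2}$ and $t\tau\le fM$. The rate $R$ of every $(\delta_1,\delta_2,f,\tau,\gamma)$ code satisfies
\[
R\le R_\infty-\frac{\delta_2-\delta_1}N\Bigl((1-f)\kappa\theta-\frac4Q-\frac{t\tau+1}M\Bigr).
\]
\end{theorem}

The proof of Theorem~\ref{thm:upper} is given in Appendix~\ref{app:upper}.

\subsection{Capacity}

\begin{theorem}[Capacity]\label{thm:cap}
Fix $N,\delta_1,\delta_2,f$ and $\gamma>0$. Let $R_\infty$ be given by \eqref{eq:cap}, and let $M\to\infty$.
\begin{enumerate}
\item If $\tau/\ln M\to\infty$ and $\tau/M\to0$, then $R^*(M,\tau)\to R_\infty$.
\item If $\tau\ge M\exp(-o(\sqrt{\ln M}))$ and $\tau/M\to0$, then also $R_1^*(M,\tau)\to R_\infty$.
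\item There is a constant $c>0$ such that, for all large $M$ and all $\ln M\le\tau\le M^{1/5}$,
\[
c\sqrt{\frac{\ln M}\tau}\le R_\infty-R^*(M,\tau)\le4\sqrt{\frac{\ln M}\tau}.
\]
\item If $\tau/\ln M\to0$, then $R^*(M,\tau)\to(N-\delta_2)/N$, the rate obtained without any inter-rack repair.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:cap} is given in Appendix~\ref{app:cap}. The codes that approach $R_\infty$ have the form of Lemma~\ref{lem:lift}. Hence designing $(\bH,\bK)$ separately from the code across the racks loses nothing in this limit.

\begin{remark}
Consider rack-level codes in which all $d=M-\lfloor fM\rfloor$ survivors help and send equal amounts. The cut-set bound \cite{Dimakis}, which is tight for functional repair, limits the rate to
\[
\frac1M\sum_{i=0}^{d-1}\min\Bigl\{1,\frac{(d-i)\gamma}d\Bigr\}\longrightarrow(1-f)\,\phi(2\gamma).
\]
Exact repair from $o(M)$ racks thus needs precisely twice as much traffic at every rate. The assumption $\tau=o(M)$ cannot be dropped, even for exact repair. For integer $\gamma$, determinant codes \cite{Determinant} with $d$ helpers have rate tending to $(1-f)\gamma/(\gamma+1)$, which exceeds $(1-f)\phi(\gamma)$.
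\end{remark}

\begin{example}
Let $N=10$, $\delta_1=1$, $\delta_2=10$, $f=0.1$ and $\gamma=5$. Every rack repairs one node by itself, a tenth of the racks may be lost entirely, and a block is rebuilt with five blocks of cross-rack traffic. The capacity is $0.9\cdot0.9\cdot0.8=0.648$. It is approached within $\eps$ using $O(\eps^{-2}\log M)$ helper racks per block.
\end{example}

The result can also be stated without racks. An array code has \emph{availability $t$ with traffic $\gamma$} if every node has $t$ pairwise disjoint sets of other nodes, from each of which it can be rebuilt by downloading at most $\gamma$ times its size. Let $R_{\rm av}(t,\gamma)$ be the supremum of the rates of such codes over all lengths and alphabets.

\begin{corollary}\label{cor:av}
For every $\gamma>0$ and $t\ge8$,
\[
\phi(\gamma)\le R_{\rm av}(t,\gamma)\le\phi(\gamma)+\frac4{\lfloor(t/8)^{1/4}\rfloor}.
\]
\end{corollary}

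\begin{proof}
For the lower bound, fix a small $f>0$ and take the rack-level codes of Theorem~\ref{thm:cap}(2). For large $M$ we have $t\tau\le fM$. We can then choose $t$ disjoint repair groups one at a time, treating the node and the earlier groups as failed. The rates tend to $(1-f)\phi(\gamma)$, and $f$ is arbitrary. For the upper bound, apply the chain rule \eqref{eq:chain} to the set of all nodes. Then use Lemma~\ref{lem:profile} with $\theta=0$, $Q=\lfloor(t/8)^{1/4}\rfloor$, and any $\tau\ge Q$ that bounds the sizes of the groups.
\end{proof}

\section{Conclusion}\label{sec:conc}

We determined the capacity of a multi-rack storage network that repairs from few racks while a constant fraction of its racks is damaged. Local repair rules out every point of the storage--bandwidth tradeoff beyond the MSR curve, and this curve can be approached with logarithmically many helper racks per block. The upper bound holds for nonlinear codes, and it matches the construction up to a constant factor in the second-order term.

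The results are asymptotic. For fixed $\eps$ and the least admissible $r$, the codes store a quasi-polynomial number of symbols per rack, and a helper rack reads far more than it sends. We do not know whether the capacity can be approached with racks of polynomial size, or with a bound on the number of symbols read inside a rack. For the repair of a whole node, the number of helper racks needed to approach the capacity remains between $\Omega(\log M)$ and $M\exp(-\Omega(\sqrt{\log M}))$.

\appendices

\section{Proof of Theorem~\ref{thm:repair}}\label{app:repair}

Relabel the zones so that $l=r$, and write $u^y=u^{r,g,y}$. Let $\mathcal S$ be the set of nonzero $y$ with $c_{|y|}\ne0$. By Lemma~\ref{lem:matrix}, each $y\in\mathcal S$ has at most $w$ zero entries. For $s<r$, the only one of the positions $e(r,s')$ that lies in $E_s$ is $e(r,s)$. Hence
\begin{equation}\label{eq:where}
\rho_s(u^y)=h_s\qquad\text{whenever }y_s=1.
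\end{equation}

Put $b=|J|-k-w$. Fix $a_1,\dots,a_{r-1}$ and a set $I\subseteq[L]$ with $|I|\le b$. Write $\nu_s=\lambda_{s,a_s}$ for $s<r$, and $\mu_i=\lambda_{r,i}$. Let $x_{y,s,i}$ be the symbol of the share $x_{u^y,s}$ in the layer $(a_1,\dots,a_{r-1},i)$. Define
\[
\Lambda(T)=\prod_{s<r,\ s\notin J}(T-\nu_s),\qquad
\Lambda_y(T)=\prod_{s\in J,\ y_s=0}(T-\nu_s).
\]
Neither polynomial vanishes at any $\mu_i$. For $s\in J$, rack $h_s$ sends the single field element
\[
\sigma_s=\sum_{i\in I}\ \sum_{y\in\mathcal S,\ y_s=1}c_{|y|}\,\frac{\Lambda_y(\nu_s)}{\Lambda_y(\mu_i)}\,x_{y,s,i},
\]
which it can compute by \eqref{eq:where}.

For $0\le j<b$ and $y\in\mathcal S$, the polynomial $T^j\Lambda(T)\Lambda_y(T)$ has degree at most $(b-1)+(r-1-|J|)+w<r-k$. The checks \eqref{eq:stripe} for stripe $u^y$ therefore give, for each $i\in I$,
\[
\mu_i^j\Lambda(\mu_i)\,x_{y,r,i}+\sum_{s\in J,\ y_s=1}\nu_s^j\Lambda(\nu_s)\frac{\Lambda_y(\nu_s)}{\Lambda_y(\mu_i)}\,x_{y,s,i}=0.
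\]
Multiply by $c_{|y|}$ and sum over $y\in\mathcal S$ and $i\in I$. By \eqref{eq:relay} we have $\sum_{y\in\mathcal S}c_{|y|}x_{y,r,i}=-x_{\mathbf 0,r,i}$, so
\[
\sum_{i\in I}\mu_i^j\Lambda(\mu_i)\,x_{\mathbf 0,r,i}=\sum_{s\in J}\nu_s^j\Lambda(\nu_s)\,\sigma_s\qquad(0\le j<b).
\]
The $\mu_i$ are distinct, so this Vandermonde system determines $x_{\mathbf 0,r,i}$ for all $i\in I$. These are symbols of $x_{u,r}$.

Cover $[L]$ by $\lceil L/b\rceil$ sets $I$, and repeat the procedure for all $a_1,\dots,a_{r-1}$. Since $b\le r$ and $L=r^2$, each helper sends $L^{r-1}\lceil L/b\rceil\le(1+1/r)L^r/b$ symbols. A share has $L^r$ symbols, and the theorem follows.

\section{Proof of Theorem~\ref{thm:block}}\label{app:block}

Use the product layout with
\[
n=2\lfloor M/(2r)\rfloor,\qquad k=\lceil Rr\rceil+1,\qquad w=\lceil2\sqrt{r\ln M}\rceil.
\]
The remaining racks, fewer than $2r$, store zeros. We have $w\le\eps r/2+1$ and $\eps r\ge16$. Hence
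\begin{equation}\label{eq:kw}
k+w\le(R+\eps)r-2,
\end{equation}
and in particular $k+w<r$. A rack stores $n^{r-1}r^{2r}\le(Mr)^r$ symbols.

Since $e^{-w^2/(2r)}\le M^{-2}$ and $M\ge6r^2$, Lemma~\ref{lem:rate} shows that the rate is at least
\[
\Bigl(1-\frac{2r}M\Bigr)\Bigl(\frac kr-\frac2{rM}\Bigr)\ge\frac kr-\frac1r\ge R.
\]

Let at most $fM$ racks fail, and let $x_{u,l}$ be a lost block. For a given $g$, the helpers are $h_s=(s,\pi_g(u_s))$. These sets of helpers are disjoint for different $g$. So for some $g$, the number of failed helpers is at most
\[
\frac{fM}{n-1}\le\frac{fMr}{M-3r}\le fr+1.
\]
For this $g$ we have $|J|\ge d:=(1-f)r-2$. By \eqref{eq:kw}, $d-k-w\ge(1-f-R-\eps)r>0$. Also $(1+1/r)d\le(1-f)r$. The bound of Theorem~\ref{thm:repair} decreases with $|J|$, so the traffic is at most \eqref{eq:traffic}.

\section{Proof of Theorem~\ref{thm:rack}}\label{app:rack}

Put $\eta=\eps/5$ and
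\[
r=\lceil2\sqrt{\ln M}/\eta\rceil,\qquad k=\lceil(R+2\eta)r\rceil,\qquad w=\lceil\eta r\rceil.
\]
Let $n$ be the largest even integer with $M_0:=rn^{r-1}\le M$. Use the edge layout on $M_0$ racks, and let the others store zeros. As $M\to\infty$, we have $k+w<r$ and
\[
\ln n=\Bigl(\frac\eta2+o(1)\Bigr)\sqrt{\ln M},\qquad
\frac{M_0}M\ge\Bigl(\frac n{n+2}\Bigr)^{r-1}\to1,\qquad
ne^{-w^2/(2r)}\le ne^{-\eta\sqrt{\ln M}}\to0.
\]
Let $B'$ be the number of shares in a rack. In each rack and each layer, impose in addition the $\lfloor\eta B'\rfloor$ checks of a Reed--Solomon code on these shares. The rack is then determined by any set of its shares that omits at most $\eta B'$ of them. By Lemma~\ref{lem:rate}, the rate is at least $R+\eta-o(1)\ge R$. The whole content of a rack is regarded as one block.

Let rack $(l,v)$ be one of at most $fM$ failed racks. Its shares are the $x_{u,l}$ with $u|_{E_l}=v$. For a fixed $g$ and all these $u$, the helper $h_s$ has the label $\pi_g(v_{\{l,s\}})$ at position $\{l,s\}$. Hence all the helpers lie in one set of
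\[
(r-1)n^{r-2}\le M/n\le M\exp(-\eta\sqrt{\ln M}/3)
\]
racks.

Let $W$ be the number of zones $s\ne l$ for which $h_s$ has failed. Choose $g$ uniformly, and choose $u$ uniformly subject to $u|_{E_l}=v$. Then $h_s$ is uniform on the $(n-1)n^{r-2}$ racks of zone $s$ whose label at $\{l,s\}$ differs from $v_{\{l,s\}}$. Thus, for large $M$,
\[
\mathbb EW\le\frac{fM}{(n-1)n^{r-2}}\le\Bigl(f+\frac\eta2\Bigr)r.
\]
Fix a value of $g$ for which this bound holds on average over $u$.

We next bound the variance of $W$. Let $I_s$ indicate that $h_s$ has failed. It is a function of the independent labels $u_{\{s,s'\}}$ with $s'\notin\{l,s\}$. Put $\chi_{ss'}=\mathbb E[I_s\mid u_{\{s,s'\}}]$. For fixed $s$, the centred variables $\chi_{ss'}-\mathbb EI_s$ are mutually orthogonal projections of $I_s-\mathbb EI_s$. Therefore $\sum_{s'}\Var\chi_{ss'}\le\Var I_s\le1/4$. Two distinct indicators $I_s,I_{s'}$ share only the label $u_{\{s,s'\}}$, so
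\[
\Cov(I_s,I_{s'})=\Cov(\chi_{ss'},\chi_{s's})\le\tfrac12(\Var\chi_{ss'}+\Var\chi_{s's}).
\]
Summing gives $\Var W\le r/2$. By Chebyshev's inequality, the fraction of shares with $W>(f+\eta)r$ is at most $2/(\eta^2r)$, which is at most $\eta$ for large $M$.

Every other share has $|J|\ge d:=(1-f-\eta)r-1$. For large $M$,
\[
d-k-w\ge(1-f-R-4\eta)r-3\ge(1-f-R-\eps)r>0,\qquad(1+1/r)d\le(1-f)r.
\]
Theorem~\ref{thm:repair} rebuilds each of these shares with traffic at most \eqref{eq:traffic} times its size. The Reed--Solomon checks then supply the remaining shares without further traffic.

\section{Proof of Lemma~\ref{lem:profile}}\label{app:profile}

Call the $t$ sets \emph{groups}. Add indices with constant variables and constant messages, so that every group has exactly $\bar\tau=Q\lceil\tau/Q\rceil\le2\tau$ members. List the groups in a uniformly random order, and independently list the members of each group in a uniformly random order. These orders are independent of $U$ and the $X_\rho$. Every entropy involving the following variables is conditioned on the orders.

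For $0\le i\le Q$, let $Y_j^i$ consist of the first $i\bar\tau/Q$ messages of the $j$th group, and put $G(i,m)=(Y_1^i,\dots,Y_m^i)$. Let $S=Q^4$, so that $t\ge S+1$.

\emph{Step 1: choosing the conditioning.} Fix $1\le i\le Q$. The $Q^3$ differences
\[
H(U\mid G(i,m))-H(U\mid G(i,m+1)),\qquad(i-1)Q^3<m\le iQ^3,
\]
are nonnegative and have sum at most $1$. Choose $m_i$ in this range for which the difference is at most $Q^{-3}$. Put $\cF_i=G(i,m_i)$, let $\cF_0$ be constant, and put $h_i=H(U\mid\cF_i)$. Since $\cF_i$ is part of $\cF_{i+1}$, and $\cF_Q$ contains a complete group,
\[
1\ge h_0\ge h_1\ge\dots\ge h_Q=0.
\]
Write $Y^i=Y_{S+1}^i$. The groups are exchangeable, so the choice of $m_i$ gives
\begin{equation}\label{eq:sat}
I(U;Y^i\mid\cF_i)\le Q^{-3}.
\end{equation}
This also holds for $i=0$, because $Y^0$ is empty.

\emph{Step 2: the traffic inequality.} Put $\omega_i=h_i-h_{i+1}\geq 0$ for $0\le i<Q$, so that $\sum_i\omega_i\le1$. We claim that
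\begin{equation}\label{eq:ramp}
\sum_{i=0}^{Q-1}\frac{\omega_i}{1-i/Q}\le\gamma+\frac1Q.
\end{equation}
By \eqref{eq:sat}, and because $Y^Q$ determines $U$,
\begin{align}
\omega_i-Q^{-3}&\le H(U\mid\cF_i,Y^i)-H(U\mid\cF_{i+1},Y^i)\nonumber\\
&=I(U;\cF_{i+1}\mid\cF_i,Y^i)\nonumber\\
&\le I(Y^Q;\cF_{i+1}\mid\cF_i,Y^i)\nonumber\\
&=H(Y^Q\mid\cF_i,Y^i)-H(Y^Q\mid\cF_{i+1},Y^i).\label{eq:step}
\end{align}
Define $\alpha_i=H(Y^Q\mid\cF_i,Y^i)/(1-i/Q)$ for $i<Q$, and $\alpha_Q=0$. Then $\alpha_0\le\gamma$.

The variable $\cF_{i+1}$ does not involve the order inside group $S+1$. Let $e_j$ be the entropy of the $j$th message of that group, given $\cF_{i+1}$ and the preceding messages. Dropping the $j$th message from the conditioning and using symmetry gives $e_{j+1}\le e_j$. The averages of the tails of this sequence are therefore nonincreasing, which is Han's inequality. In particular,
\[
\frac{H(Y^Q\mid\cF_{i+1},Y^i)}{1-i/Q}\ge\alpha_{i+1}.
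\]
Dividing \eqref{eq:step} by $1-i/Q$, we obtain
\[
\frac{\omega_i-Q^{-3}}{1-i/Q}\le\alpha_i-\alpha_{i+1}.
\]
The right side telescopes, and $\sum_{i<Q}(1-i/Q)^{-1}\le Q^2$. This proves \eqref{eq:ramp}.

\emph{Step 3: comparison with a random set.} Let $\psi(x)=x-\theta x(1-x)$ and $p_i=\psi(i/Q)$. Then $p_0=0$, $p_Q=1$ and $1/2\le\psi'\le3/2$. We show that
\begin{equation}\label{eq:compare}
h(p_i)\le h_i+2/S\qquad(0\le i<Q).
\end{equation}
The case $i=0$ is immediate. Let $0<i<Q$, $x=i/Q$ and $p=p_i$. Call a group \emph{rich} if at least $x\bar\tau$ of its members lie in $P$, and let $\beta$ be the probability of this event.

If the members were included with probability $x$, the event would have probability at least $1/2$, because an integer mean of a binomial distribution is a median \cite{KB}. Since $p\ge x/2$ and $1-p\ge1-x$,
\[
\frac{(x-p)^2}{p(1-p)}\le2\theta^2x(1-x)\le\frac{\theta^2}2.
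\]
The Cauchy--Schwarz inequality for the likelihood ratio of the two product measures now gives
\[
\frac14\le\beta\Bigl(1+\frac{(x-p)^2}{p(1-p)}\Bigr)^{\bar\tau}\le\beta e^{\tau\theta^2}.
\]
Hence $t\beta\ge2S$. The groups are rich independently. By Chebyshev's inequality, fewer than $S$ of them are rich with probability at most $4/(t\beta)\le2/S$.

Suppose that at least $S$ groups are rich. Choose $S$ of them uniformly, and in each choose $x\bar\tau$ of its members in $P$ uniformly. By symmetry, the result is a uniform choice of $S$ groups, with an independent uniform subset of size $x\bar\tau$ in each. The corresponding messages are functions of $X_P$. So in this case the average entropy of $U$ given $X_P$ is at most $H(U\mid G(i,S))\le h_i$. This proves \eqref{eq:compare}.

The function $h$ is nonincreasing. Summation by parts therefore yields
\begin{equation}\label{eq:int}
\int_0^1h(p)\,dp\le\frac2S+\sum_{i<Q}\omega_ip_{i+1}\le\frac2S+\frac3{2Q}+\sum_{i<Q}\omega_i\,\psi(i/Q).
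\end{equation}

\emph{Step 4: optimisation.} Put $y_0=\min\{1/\gamma,1/2\}$. Then $1-2y_0+\gamma y_0^2=\phi(\gamma)$ and $\gamma y_0^2=16\kappa$. For $y=1-x\in(0,1]$ we have the identity
\[
\psi(x)=1-2y_0+\frac{y_0^2-\bigl[(y-y_0)^2+\theta y^2(1-y)\bigr]}y.
\]
The bracket is at least $\theta y_0^2/16$. Indeed, either $(y-y_0)^2\ge y_0^2/4$, or else $y_0/2<y<3/4$ and then $y^2(1-y)\ge y_0^2/16$. By \eqref{eq:ramp} and $\sum_i\omega_i\le1$,
\[
\sum_{i<Q}\omega_i\,\psi(i/Q)\le1-2y_0+y_0^2\Bigl(1-\frac\theta{16}\Bigr)\Bigl(\gamma+\frac1Q\Bigr)\le\phi(\gamma)-\kappa\theta+\frac1{4Q}.
\]
Substituting into \eqref{eq:int} proves the lemma.

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

By intra-rack repair, nodes $1,\dots,\delta_1$ of each rack are determined by the other nodes. Partition $\cC$ according to the contents of nodes $\delta_2+1,\dots,N$ of all racks, and let $\cC'$ be a largest class. Then
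\begin{equation}\label{eq:fibre}
|\cC|\le|\Sigma|^{MB(N-\delta_2)}\,|\cC'|.
\end{equation}
Choose a word of $\cC'$ uniformly, and let $X_m$ be the content of nodes $\delta_1+1,\dots,\delta_2$ of rack $m$. It consists of $(\delta_2-\delta_1)B$ blocks and determines the whole rack.

For a set $F$ of at most $fM$ racks, consider the pattern in which exactly nodes $1,\dots,\delta_2$ of the racks in $F$ fail. The surviving nodes of these racks are constant on $\cC'$. Hence each block of $X_m$, $m\in F$, is determined by messages of total entropy at most $\gamma$ from at most $\tau$ racks outside $F$.

Fix a set $F_0$ of $\lfloor fM\rfloor-t\tau$ racks, and let $\cA$ be its complement. Taking $F=F_0$ shows that $H(X_\cA)=\log_{|\Sigma|}|\cC'|$. Let $U$ be a block of $X_m$ with $m\in\cA$. Choose repair groups $Z_1,\dots,Z_t$ for $U$ in turn, where $Z_j$ is obtained from
\[
F=F_0\cup\{m\}\cup Z_1\cup\dots\cup Z_{j-1}.
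\]
Each of these sets $F$ has at most $\lfloor fM\rfloor$ elements. We obtain $t$ disjoint groups in $\cA\setminus\{m\}$. Let $h_U$ be the function of Lemma~\ref{lem:profile} for $U$ and the variables $X_\rho$, $\rho\in\cA\setminus\{m\}$.

Give the racks independent uniform labels $\xi_\rho\in[0,1]$, apply the chain rule in the order of the labels, and average:
\begin{equation}\label{eq:chain}
H(X_\cA)=\sum_{m\in\cA}\mathbb E\,H\bigl(X_m\mid X_\rho:\rho\in\cA,\ \xi_\rho<\xi_m\bigr)\le\sum_{m\in\cA}\ \sum_{U\text{ in }X_m}\int_0^1h_U(p)\,dp.
\end{equation}
Let $\bar h\in[0,1]$ be the largest of these integrals. Since $|\cA|\le(1-f)M+t\tau+1$, equations \eqref{eq:fibre} and \eqref{eq:chain} give
\begin{equation}\label{eq:master}
R\le\frac{N-\delta_2}N+\frac{\delta_2-\delta_1}N\Bigl((1-f)\bar h+\frac{t\tau+1}M\Bigr).
\end{equation}
So far we have used only $t\tau\le fM$. Bounding $\bar h$ by Lemma~\ref{lem:profile} completes the proof.

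\section{Proof of Theorem~\ref{thm:cap}}\label{app:cap}

\emph{Lower bounds.} By Lemma~\ref{lem:lift}, it suffices to give linear rack-level codes. Suppose first that $\gamma\ge2$. For $\eps>0$ put $R=(1-f)(1-1/\gamma)-\eps$. If $R\le0$, the zero code suffices. Otherwise $f<1-R-\eps$, and \eqref{eq:traffic} equals $\gamma$. So Theorems~\ref{thm:block} and~\ref{thm:rack} give rate at least $(1-f)\phi(\gamma)-\eps$.

For $\gamma<2$, start from the code for $\gamma=2$. Form each new block from the corresponding blocks of $j$ independent codewords, followed by $j'-j$ zero blocks. This multiplies both rate and traffic by $j/j'$. Letting $j/j'$ increase to $\gamma/2$ gives rates whose supremum is again at least $(1-f)\phi(\gamma)-\eps$.

Taking $r=\tau$ and $\eps=4\sqrt{(\ln M)/\tau}$ in Theorem~\ref{thm:block}, we obtain
\[
R^*(M,\tau)\ge R_\infty-4\sqrt{(\ln M)/\tau}\qquad\text{whenever }M\ge6\tau^2.
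\]
This proves the right inequality in (3). It also proves the lower bound in (1), since $R^*$ is nondecreasing in $\tau$. Theorem~\ref{thm:rack}, with $\eps$ fixed and arbitrarily small, gives the lower bound in (2). The zero rack-level code gives the lower bound in (4).

\emph{Upper bounds.} For (1) and (2), fix $Q$ and apply Theorem~\ref{thm:upper} with $\theta=0$ and $t=8Q^4$. Since $\tau\to\infty$ and $\tau/M\to0$, we get $\limsup R^*\le R_\infty+4/Q$. Now let $Q\to\infty$, and note that $R_1^*\le R^*$.

For (3), take
\[
Q=\lceil\sqrt\tau\rceil,\qquad\theta=\tfrac12\sqrt{(\ln M)/\tau},\qquad t=\lceil8Q^4M^{1/4}\rceil.
\]
Then $\theta\le1/2$ and $e^{\tau\theta^2}=M^{1/4}$. Since $\tau\le M^{1/5}$, we have $(t\tau+1)/M=O(\tau^3M^{-3/4})=O(\tau^{-1/2})$. Theorem~\ref{thm:upper} applies for large $M$ and gives
\[
R_\infty-R^*(M,\tau)\ge\frac{\delta_2-\delta_1}N\cdot\frac{(1-f)\kappa}2\sqrt{\frac{\ln M}\tau}-O(\tau^{-1/2}).
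\]
The first term dominates as $M\to\infty$, uniformly in $\tau$.

Finally, (4) follows from the argument of \cite{KT,TBF}. Use \eqref{eq:master} with $t=\lfloor\sqrt M\rfloor$. A block is determined as soon as $P$ contains one of its $t$ groups, so $h_U(p)\le(1-p^\tau)^t$. If $\tau=o(\ln M)$, this tends to zero for every fixed $p>0$. Hence $\bar h\to0$, and the theorem is proved.

\end{document}
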